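# Carathéodory completeness without finite compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a bounded domain in $\mathbb C^2$ which is complete for the Carathéodory distance but has a non-compact closed ball. Its boundary is real analytic and strongly pseudoconvex except at one point. A Riemann surface with the same metric properties is also found.

This paper deals with the completeness problem for the Carathéodory distance, i.e. the question whether completeness of this distance forces its closed balls to be compact. For background see [Jar-Pfl], Chapter 7.

Let $d$ be the Poincaré distance of the unit disc $\triangle$, with $d(0,r)=\operatorname{artanh} r$. For a connected complex manifold $M$ put
$$c_M(x,y):=\sup\{d(f(x),f(y)):f\in\mathcal O(M,\triangle)\},$$
and assume that $c_M$ is a distance. Then $M$ is called *$c$-complete* if every $c_M$-Cauchy sequence converges in the topology of $M$. It is called *$c$-finitely compact* if every $c_M$-bounded set is relatively compact. The second property implies the first. For the Kobayashi distance the two notions agree by the Hopf–Rinow theorem, but that argument is not available for $c_M$, which need not be an inner distance.

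The two notions do agree for plane domains (see [Sel], [Sib]) and for pseudoconvex Reinhardt domains (see [Zwo]). Jarnicki, Pflug and Vigué found a singular one-dimensional complex space for which they differ (see [Jar-Pfl-Vig]). The question for domains in $\mathbb C^n$, $n\ge2$, is recorded as open in [Jar-Pfl] (see also [Edi]), and we know of no earlier counterexample among manifolds. Our main theorem answers it in the negative.

**Theorem 1.** *For every $n\geq 2$ there is a bounded domain $D\subset\mathbb C^n$ with $0\in\partial D$ such that*

– *$\partial D$ is real analytic and strongly pseudoconvex at every point other than $0$,*

– *$D$ is $c$-complete,*

– *some $c_D$-bounded sequence in $D$ tends to $0$, so $D$ is not $c$-finitely compact.*

The dimension cannot be lowered, by the result on plane domains. The exceptional point cannot be avoided either, since bounded strongly pseudoconvex domains are $c$-finitely compact. For manifolds, the equivalence already fails in dimension one.

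**Theorem 2.** *There is a Riemann surface which is $c$-complete but not $c$-finitely compact.*

On the other hand, the usual consequences of finite compactness follow from completeness alone. We include a proof because we do not know a reference.

**Theorem 3.** *Every bounded $c$-complete domain in $\mathbb C^n$ is $H^\infty$-convex and hyperconvex.*

Our starting point is the work of Pflug and Zwonek on the Serre problem [Pfl-Zwo]. Using Shimizu's classification [Shi], they single out the Reinhardt domains with non-compact automorphism group, and they study them by means of an invariant function and by filling in a coordinate axis. One of their model domains becomes, after the axis is filled in,
$$Y:=\{(z,w)\in\mathbb C^2:h(z,w)<1\},\qquad h(z,w):=|w|e^{|z|^2}.$$
For $a\in\mathbb C$ put $f_a(z,w):=w\exp(2\bar az-|a|^2)$. Then
$$|f_a(z,w)|=h(z,w)\,e^{-|z-a|^2},\tag{1}$$
so $(z,w)\mapsto(z-a,f_a(z,w))$ is an automorphism of $Y$ preserving $h$.

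We use this structure for a different purpose. The axis $\{w=0\}$ is a copy of $\mathbb C$, so every orbit of these automorphisms is $c_Y$-bounded. Yet by (1), points far apart on an orbit off the axis are uniformly separated. The only obstruction to completeness lies near the axis.

We shall therefore discard a neighborhood of the axis, while keeping so many analytic discs that bounded holomorphic functions still behave as if the axis were present. The idea of controlling bounded functions by discs which meet at many points is taken from [Jar-Pfl-Vig].

The proofs are arranged as follows. Lemmas 4 and 5 produce the discs and the basic estimate. For Theorem 1 we thicken the union of the discs, and for Theorem 2 we smooth it. Theorem 3 is proved at the end.

Let us first describe the discs. Put
$$\Lambda:=\{re^{2\pi iq}:r,q\in\mathbb Q,\ \tfrac12<r<1\}.$$
For $a\in\mathbb Q+i\mathbb Q$ and $\lambda\in\Lambda$ let
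$$L(a,\lambda):=\{p\in Y:f_a(p)=\lambda\}.$$
By (1) this is a graph over the disc $\{|z-a|^2<\log(1/|\lambda|)\}$, whose radius is less than $1$. For $R>0$ let $\mathcal L_R$ be the countable family of all $L(a,\lambda)$ with $|a|>R$, and put
$$S_R:=\{(z,w):|z|>R,\ \tfrac12<h(z,w)<1\}.$$
A function on a union of such discs will be called *disc-holomorphic* if its restriction to each of them is holomorphic.

**Lemma 4.** *Let $R,\varepsilon>0$, and let $Z\subset S_R$ be a finite set covered by discs from $\mathcal L_R$. Then there is a finite family $\mathcal F\subset\mathcal L_R$ covering $Z$ with the following property. For every disc-holomorphic function $u$ on $\bigcup\mathcal F$ with $|u|\le1$ there is an $F\in\mathcal O(S_R)$ such that $|F|\le 1$ and $|u-F|<\varepsilon$ on $Z$.*

*Proof of Lemma 4.* Enumerate $\mathcal L_R$ as $L_1,L_2,\dots$ and suppose the lemma is false. Then for every large $m$ there is a disc-holomorphic $u_m$ on $L_1\cup\dots\cup L_m$, with $|u_m|\le1$, for which no such $F$ exists. By Montel's theorem and a diagonal argument, a subsequence converges on every $L_i$. The limit $u$ is disc-holomorphic on $X_\infty:=\bigcup_iL_i$, and $|u|\le1$. To reach a contradiction it suffices to find $F\in\mathcal O(S_R)$ with $|F|\le1$ and $F=u$ on $X_\infty\cap S_R$.

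Fix $p=(z_0,w_0)\in S_R$. Choose distinct $a,b\in\mathbb Q+i\mathbb Q$ so close to $z_0$ that $|a|,|b|>R$ and $|f_a(p)|,|f_b(p)|\in(\frac12,1)$. Since
$$df_a\wedge df_b=2(\bar b-\bar a)f_af_b\,\frac{dw}{w}\wedge dz\ne0,$$
the map $(s,t):=(f_a,f_b)$ identifies a neighborhood $U\subset S_R$ of $p$ with a bidisc centered at $(f_a(p),f_b(p))$. We take $U$ so small that $\frac12<|s|,|t|<1$ on it.

The coordinate lines $\{s=\lambda\}$ and $\{t=\lambda\}$ with $\lambda\in\Lambda$ are parts of discs from $\mathcal L_R$. Let $U'$ be the concentric bidisc with half the radii. By the Cauchy estimates, $u$ is Lipschitz along these lines in $U'$, with one common constant. Any two points of $\Lambda^2\cap U'$ are joined by one step in each coordinate, so $u$ is Lipschitz on this dense set. Let $F_p$ be its continuous extension to $U'$.

By continuity, $F_p=u$ on all the above lines. On any other coordinate line, $F_p$ is a uniform limit of holomorphic functions. Thus $F_p$ is continuous and separately holomorphic, hence holomorphic, and $|F_p|\le1$.

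Now take any $L=L(a',\lambda')\in\mathcal L_R$. By symmetry we may assume $a'\neq a$. On $L$ we have
$$f_a=\lambda'\exp\big(2(\bar a-\bar a')z+|a'|^2-|a|^2\big),$$
which is an open map. So the points at which $f_a\in\Lambda$ are dense in $L\cap U'$. At those points $F_p=u$, and therefore $F_p=u$ on $L\cap U'$.

Hence $F_p=u$ on the dense subset $X_\infty\cap U'$ of $U'$. The functions $F_p$ thus agree on overlaps and define the required $F$. ∎

Next we fix some constants. By Harnack's inequality there is a $\kappa\in(0,1)$ such that
$$v(\omega)\ge\kappa\, v(\omega'),\qquad |\omega|=|\omega'|=\tfrac34,\tag{2}$$
for every non-negative harmonic function $v$ on $\{\frac12<|\omega|<1\}$. Put $\varepsilon:=\kappa^2/20$ and $\varepsilon_j:=2^{-j}\varepsilon$ for $j\ge1$. Choose positive integers $a_1<a_2<\cdots$ and $N_1,N_2,\dots$ with
$$2j/a_j\le\varepsilon_j,\qquad 8(3/4)^{N_j}\le\varepsilon_j.$$
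Define
$$Z_j:=\{(a_j,\tfrac34\theta e^{-a_j^2}):\theta^{N_j}=1\},\qquad x_j:=(a_j,\tfrac34e^{-a_j^2})\in Z_j.$$
We write $M_ju$ for the arithmetic mean of a function $u$ over $Z_j$.

**Lemma 5.** *Let $u$ be a function on $\bigcup_jZ_j$ with $u(x_1)=0$. Assume that for every $j$ there is an $F_j\in\mathcal O(S_j)$ such that $|F_j|\le1$ and $|u-F_j|\le\varepsilon_j$ on $Z_j\cup Z_{j+1}$. Then*
$$|u(x_j)|\le1-\kappa^2/2,\qquad j\ge1.$$

*Proof of Lemma 5.* Fix $j$ and expand $F_j=\sum_{k\in\mathbb Z}\alpha_k(z)w^k$. The Cauchy estimates on the annuli $\{\frac12<h(z,\cdot)<1\}$ give $|\alpha_k(z)w^k|\le(3/4)^{|k|}$ when $h(z,w)=\frac34$. Averaging over $Z_l$ leaves only the terms with $k$ divisible by $N_l$. Hence
$$|M_lF_j-\alpha_0(a_l)|\le8(3/4)^{N_l}\le\varepsilon_l,\qquad l=j,\,j+1.$$

The function $\alpha_0$ is holomorphic and bounded by $1$ on $\{|z|>j\}$, so it extends to $\infty$. By the Schwarz lemma, $|\alpha_0(a_l)-\alpha_0(\infty)|\le2j/a_l\le\varepsilon_j$ for $l=j,j+1$. It follows that $|M_jF_j-M_{j+1}F_j|\le4\varepsilon_j$, and so $|M_ju-M_{j+1}u|\le6\varepsilon_j$. Summing these inequalities and passing back from $u$ to $F_j$ and $F_1$, we get
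$$|M_jF_j-M_1F_1|\le8\varepsilon,\qquad j\ge1.\tag{3}$$

Now apply (2) to $1-\operatorname{Re}(\theta F_j)$, $|\theta|=1$, on the annulus lying over $a_j$, and average over $Z_j$. Choose $\theta$ first so that $\theta F_j(x_j)\ge0$, and then so that $\theta M_jF_j\ge0$. This gives
$$1-|F_j(x_j)|\ge\kappa(1-|M_jF_j|),\qquad 1-|M_jF_j|\ge\kappa(1-|F_j(x_j)|).\tag{4}$$

Since $|F_1(x_1)|\le\varepsilon$, the second inequality in (4) gives $1-|M_1F_1|\ge\kappa-\varepsilon$. By (3), $1-|M_jF_j|\ge\kappa-9\varepsilon$. The first inequality in (4) now yields
$$1-|u(x_j)|\ge\kappa(\kappa-9\varepsilon)-\varepsilon\ge\kappa^2-10\varepsilon=\kappa^2/2.\qquad∎$$

The set $Z_j\cup Z_{j+1}$ lies in $S_j$ and is covered by the discs $L(a_l,\frac34\theta)\in\mathcal L_j$, where $l=j,j+1$ and $\theta^{N_l}=1$. From now on, $\mathcal F_j\subset\mathcal L_j$ denotes a finite family given by Lemma 4 for this set, with $R=j$ and with tolerance $\varepsilon_j/2$.

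*Proof of Theorem 1.* Enumerate the discs of $\bigcup_j\mathcal F_j$ as $L(b_i,\lambda_i)$, $i\ge1$, and let $X$ be their union. Each $\mathcal F_j$ is a finite subset of $\mathcal L_j$, so $b_i\to\infty$. Put
$$g:=\prod_{i=1}^\infty\Big(1-\big(f_{b_i}/\lambda_i\big)^{i+2}\Big).$$
By (1), on any compact subset of $\mathbb C^2$ we have $|f_{b_i}/\lambda_i|\le\frac12$ for all large $i$. So $g$ is entire, and it vanishes on $X$. On $\{h\le\frac14\}$ the same inequality holds for every $i$, whence
$$|g|\ge1-\sum_{i\ge1}2^{-i-2}=\tfrac34\quad\text{on }\{h\le\tfrac14\}.\tag{5}$$

By Sard's theorem there is a regular value $\gamma\ge2$ of the function $q:=(1-h^2)/|g|^2$ on $\{g\ne0\}$. Define
$$\rho(z,w,\zeta):=h(z,w)^2+\gamma|g(z,w)|^2+\|\zeta\|^2,\qquad(z,w,\zeta)\in\mathbb C^2\times\mathbb C^{n-2}.$$
We identify $\mathbb C^2$ with $\mathbb C^2\times\{0\}$. Then $X\subset\{\rho<1\}$, and (5) gives
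$$\{\rho\le1\}\subset\{\tfrac14<h\le1\}.\tag{6}$$
Let $G$ be the component of $\{\rho<1\}$ containing $x_1$.

First we examine the boundary. The function $\rho$ is real analytic. On $\{w\ne0\}$ we have $h^2=e^\psi$ with $\psi=\log|w|^2+2|z|^2$, so the Levi form of $h^2$ equals $h^2(|\partial\psi|^2+2|dz|^2)$. This is positive definite on $\mathbb C^2$, and hence $\rho$ is strictly plurisubharmonic on $\{w\neq0\}$.

Moreover, $d\rho\neq0$ at every point of $\{\rho=1\}$. This is clear if $\zeta\ne0$. If $\zeta=0$ and $g=0$, then $d\rho=d(h^2)\neq0$. If $\zeta=0$ and $g\ne0$, then $q=\gamma$ and $d\rho=-|g|^2dq\ne0$. So $\partial G$ is real analytic and strongly pseudoconvex.

Next, let $u$ be holomorphic on $\{\rho<1\}$ with $|u|\le1$ and $u(x_1)=0$. Its restriction to $X$ is disc-holomorphic. By the choice of the families $\mathcal F_j$, Lemma 5 applies and gives $|u(x_j)|\le1-\kappa^2/2$.

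Taking $u=0$ on $G$ and $u=1$ on the other components shows that every $x_j$ lies in $G$. Extending an arbitrary $u\in\mathcal O(G,\triangle)$ with $u(x_1)=0$ by zero to the other components, we obtain
$$c_G(x_1,x_j)\le\operatorname{artanh}(1-\kappa^2/2),\qquad j\ge1.\tag{7}$$

Now we prove that $G$ is $c$-complete. The bounded functions $w$, $zw$ and the coordinates of $\zeta$ separate the points of $G$, so $c_G$ is a distance. Let $p_k=(z_k,w_k,\zeta_k)$ be a $c_G$-Cauchy sequence, and put
$$\Phi_k(z,w,\zeta):=w\bar w_ke^{2z\bar z_k}+\gamma\,g(z,w)\overline{g(z_k,w_k)}+\langle\zeta,\zeta_k\rangle.$$
The first summand has modulus $h(z,w)h(z_k,w_k)e^{-|z-z_k|^2}$. By the Cauchy–Schwarz inequality, $|\Phi_k|^2\le\rho\cdot\rho(p_k)$. Thus
$$\Phi_k\in\mathcal O(G,\triangle),\qquad|\Phi_k(p_1)|\le\sqrt{\rho(p_1)},\qquad\Phi_k(p_k)=\rho(p_k).$$
As the numbers $c_G(p_1,p_k)$ are bounded, it follows that
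$$\sup_k\rho(p_k)<1.\tag{8}$$

Suppose that $(z_k)$ is unbounded. Then for every $l$ there is a $k>l$ with $e^{-|z_k-z_l|^2}<\frac18$. The function $f_{z_k}$ maps $G$ into $\triangle$. By (1) and (6), its modulus is greater than $\frac14$ at $p_k$ and less than $\frac18$ at $p_l$. Since $d(\alpha,\beta)\ge|\alpha-\beta|/2$, we get $c_G(p_k,p_l)\ge\frac1{16}$. This is impossible for a Cauchy sequence.

So $(p_k)$ is bounded in $\mathbb C^n$, and by (8) all its cluster points lie in $G$. As $c_G$ is continuous, any two cluster points have distance zero and therefore coincide. Hence $(p_k)$ converges in $G$.

It remains to pass to a bounded domain. The map $\Psi(z,w,\zeta):=(w,zw,w\zeta)$ is biholomorphic from $\{w\ne0\}$ onto the complement of a coordinate hyperplane. By (6) we have $\bar G\subset\{w\neq0\}$, and
$$\|\Psi(z,w,\zeta)\|\le(2+|z|)e^{-|z|^2}\quad\text{on }\bar G.$$
The sets $\bar G\cap\{|z|\le R\}$ are compact. Consequently $D:=\Psi(G)$ is bounded, $\Psi(x_j)\to0$, and $\partial D=\Psi(\partial G)\cup\{0\}$. Together with (7), this proves all three assertions. ∎

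For Theorem 2 we need to know that the approximation in Lemma 4 survives a small perturbation of the curve. Choose $T_j$ so that all discs of $\mathcal F_j$ lie in $W_j:=Y\cap\{|z|<T_j\}$. For $\varphi\in\mathcal O(W_j)$ vanishing on $Z_j\cup Z_{j+1}$ put
$$e_j(\varphi):=\sup_u\ \inf_F\ \max_{Z_j\cup Z_{j+1}}|u-F|.$$
Here $u$ runs over the holomorphic functions on the analytic set $\{\varphi=0\}\cap W_j$ with $|u|\le1$, and $F$ runs over the functions in $\mathcal O(S_j)$ with $|F|\le1$. Directly from the definitions,
$$e_j(\varphi\psi)\le e_j(\varphi),\qquad\text{and}\qquad e_j(\varphi)<\varepsilon_j\ \text{ if }\varphi=0\text{ on }\textstyle\bigcup\mathcal F_j.\tag{9}$$
We call $\varphi$ *reduced* if it vanishes to first order along each component of its zero set.

**Lemma 6.** *Let $\varphi_k\to\varphi$ locally uniformly on $W_j$, where all these functions are holomorphic and vanish on $Z_j\cup Z_{j+1}$. If $\varphi$ is reduced, then $\limsup_k e_j(\varphi_k)\le e_j(\varphi)$.*

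*Proof of Lemma 6.* Let $u_k$ be holomorphic on $\{\varphi_k=0\}\cap W_j$ with $|u_k|\le1$. It suffices to find a subsequence which converges on $Z_j\cup Z_{j+1}$ to a holomorphic function $u$ on $\{\varphi=0\}\cap W_j$ with $|u|\le1$.

Since $\varphi$ is reduced, each of its zeros is the center of a closed bidisc $\{|\xi|\le r,\ |\eta|\le r'\}\subset W_j$, in suitable affine coordinates, with two properties. The function $\varphi$ has no zeros with $|\eta|=r'$, and $\varphi(\xi,\cdot)$ has only simple zeros when $|\xi|=r$. For large $k$ the same holds for $\varphi_k$, and for $|\xi|=r$ the zeros of $\varphi_k(\xi,\cdot)$ are separated uniformly in $k$ and $\xi$.

Extend $u_k$ holomorphically to a slightly larger bidisc by Cartan's Theorem B, and divide by the Weierstrass polynomial of $\varphi_k$. The remainder $P_k$ agrees with $u_k$ on $\{\varphi_k=0\}$. It is a polynomial in $\eta$ of bounded degree, with coefficients holomorphic in $\xi$. By Lagrange's interpolation formula these coefficients are uniformly bounded for $|\xi|=r$. By the maximum principle they are uniformly bounded for $|\xi|\le r$.

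Cover $\{\varphi=0\}\cap W_j$ by the interiors of countably many such bidiscs, and pass to a subsequence along which $(P_k)$ converges in each of them. By Hurwitz's theorem, every zero $p$ of $\varphi$ is a limit of zeros $p_k$ of $\varphi_k$. Each local limit function takes the value $\lim u_k(p_k)$ at $p$. So the local limits agree on $\{\varphi=0\}$, are bounded by $1$ there, and define $u$. For $p\in Z_j\cup Z_{j+1}$ we may take $p_k=p$, which gives the required convergence. ∎

*Proof of Theorem 2.* Put $Q_k:=\{|z|\le k-1,\ h\le\frac54\}$. Starting from $\varphi_0:=1$, we construct entire functions $\varphi_k$, $k\geq1$, with the following properties:

(a) $\varphi_k=1$ on $\{w=0\}$, and $0$ is a regular value of $\varphi_k$. Moreover, $\varphi_k$ vanishes identically on none of the curves $\{f_a=\lambda\}$ with $a\in\mathbb Q+i\mathbb Q$, $\lambda\in\Lambda$.

(b) $\varphi_k=0$ on $Z_1\cup\dots\cup Z_{k+1}$, and $e_j(\varphi_k)<\varepsilon_j$ for $j\le k$.

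(c) $|\varphi_k-\varphi_{k-1}|<\eta_k$ on $Q_k\cup\{h\le\frac14\}$, where $\eta_k\in(0,2^{-k-1}]$ may be prescribed once $\varphi_{k-1}$ is known.

Suppose $\varphi_{k-1}$ has been found. Put
$$\psi_k:=\varphi_{k-1}\prod_{(a,r)}\big(1-(f_a/r)^m\big),$$
where $(a,r)$ runs over the distinct pairs $(a,|\lambda|)$ with $L(a,\lambda)\in\mathcal F_k$. The exponent $m$ is chosen so that $(\lambda/|\lambda|)^m=1$ for all these $\lambda$. Then $\psi_k$ vanishes on $\bigcup\mathcal F_k$, so it satisfies (b) by (9). It is reduced by (a) for $\varphi_{k-1}$.

Since $|a|>k$ and $r>\frac12$, formula (1) gives $|f_a/r|\le5/(2e)<1$ on $Q_k\cup\{h\le\frac14\}$. The function $\varphi_{k-1}$ is bounded on this set, so $\psi_k$ satisfies (c) with $\eta_k/2$ in place of $\eta_k$ when $m$ is large.

Let $Z':=Z_1\cup\dots\cup Z_{k+1}$. Let $\mathcal V$ be the space of polynomials of degree at most $N$ which vanish on $Z'\cup\{w=0\}$. For large $N$, the members of $\mathcal V$ have no other common zeros, and at each point of $Z'$ some member has non-zero differential. Then $\psi_k+s$ satisfies (a) for almost every $s\in\mathcal V$. Indeed, off $Z'\cup\{w=0\}$ the value $0$ is regular for almost every $s$, by the parametric form of Sard's theorem. Each of the countably many remaining requirements excludes at most a proper affine subspace of $\mathcal V$.

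Polynomials divisible by $w$ are bounded on $\{h\le\frac54\}$. So for a small such $s$, the function $\varphi_k:=\psi_k+s$ satisfies (c). By Lemma 6 it also satisfies (b). This completes the induction.

By the Cauchy estimates and Lemma 6, for each $k\geq1$ there is a $\delta_k>0$ with the following property. Suppose $\psi$ is holomorphic on $\{h<\frac54\}$, vanishes on all the sets $Z_j$, and satisfies $|\psi-\varphi_k|<\delta_k$ on $Q_{k+1}\cap\{h<\frac54\}$. Then $\psi$ and $d\psi$ have no common zero in $\{|z|\le k-1,\ h\le1\}$, and $e_j(\psi)<\varepsilon_j$ whenever $j\le k$ and $T_j\le k$.

We prescribe the numbers $\eta_l$ so that $\sum_{l>k}\eta_l<\delta_k$ for every $k$. Then $\varphi:=\lim\varphi_k$ is holomorphic on $\{h<\frac54\}$, and $V:=\{\varphi=0\}\cap Y$ is a smooth closed curve in $Y$. It contains every $Z_j$, and $e_j(\varphi)<\varepsilon_j$ for every $j$. By (c), $|\varphi-1|\le\frac12$ on $\{h\le\frac14\}$, so $V\subset\{h>\frac14\}$.

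Let $\Sigma$ be the component of $V$ containing $x_1$. Lemma 5 applies to every $u\in\mathcal O(V)$ with $|u|\le1$ and $u(x_1)=0$. As in the derivation of (7), all the points $x_j$ lie in $\Sigma$ and form a $c_\Sigma$-bounded sequence. This sequence has no cluster point, so $\Sigma$ is not $c$-finitely compact.

Finally, repeat the proof of completeness of $G$, with $\rho$ replaced by $h^2$ and with only the first summand of $\Phi_k$. It shows that every $c_\Sigma$-Cauchy sequence is relatively compact in $Y$. Since $\Sigma$ is a closed submanifold of $Y$, and $w$ and $zw$ separate its points, the sequence converges in $\Sigma$. ∎

*Proof of Theorem 3.* Let $D$ be bounded and $c$-complete. For a compact set $K\subset D$ and $0<\delta\le1$ put
$$K_\delta:=\{x\in D:|f(x)|\le\|f\|_K^\delta\ \text{ for all }f\in\mathcal O(D)\text{ with }|f|\le1\}.$$
We claim that $K_\delta$ is compact. It is closed in $D$, so it suffices to show that every sequence $(y_k)\subset K_\delta$ has a $c_D$-Cauchy subsequence.

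Fix $y_0\in D$ and let $\mathcal P:=\{f\in\mathcal O(D,\triangle):f(y_0)=0\}$. These functions suffice to compute $c_D$. There is an $r<1$ with $\|f\|_K\le r$ for all $f\in\mathcal P$, and so $|f|\le r^\delta$ on $K_\delta$.

By Montel's theorem, for every $m$ there is a finite set $\mathcal P_m\subset\mathcal P$ such that each $f\in\mathcal P$ satisfies $\|f-\tilde f\|_K\le2/m$ for some $\tilde f\in\mathcal P_m$. Applying the definition of $K_\delta$ to $(f-\tilde f)/2$, we get $|f-\tilde f|\le2m^{-\delta}$ on $K_\delta$. Pass to a subsequence of $(y_k)$ along which every function in $\bigcup_m\mathcal P_m$ converges. Then
$$\sup_{f\in\mathcal P}|f(y_k)-f(y_l)|\to0\quad\text{as }k,l\to\infty.$$
All these values lie in a fixed compact subset of $\triangle$, so the subsequence is $c_D$-Cauchy. This proves the claim.

The case $\delta=1$ says that $D$ is $H^\infty$-convex. For hyperconvexity, let $K\subset D$ be a closed ball and put
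$$v:=\sup\Big\{\frac{\log|f|}{\log(1/\|f\|_K)}:f\in\mathcal O(D),\ |f|\le1,\ 0<\|f\|_K<1\Big\}.$$
Then $-1\le v\le0$ on $D$, $v=-1$ on $K$, and $v>-\delta$ outside $K_\delta$. The upper regularization $v^*$ is plurisubharmonic, and it is negative by the maximum principle. It tends to $0$ at $\partial D$ because the sets $K_\delta$ are compact. A bounded domain carrying such a function is hyperconvex (see [Bło]). ∎

**Remark 7.** By Theorem 3, the domain of Theorem 1 is hyperconvex and $H^\infty$-convex, so these properties do not close the gap between the two notions of completeness. The gap is harmless for the Serre problem, however. Stehlé proved that a holomorphic fiber bundle with Stein base and a bounded hyperconvex domain as fiber is Stein (see [Ste]). Hence every bounded $c$-complete domain has this property as a fiber, whether or not it is $c$-finitely compact.

Our construction gives no control of the boundary at the exceptional point. Do the two notions of completeness agree for bounded domains whose boundary is everywhere smooth?
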